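\documentclass[a4paper,11pt]{amsart}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage[colorlinks,linkcolor=black,citecolor=black]{hyperref}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{thrmx}{Theorem}
\renewcommand{\thethrmx}{\Alph{thrmx}}
\newtheorem{corx}{Corollary}
\renewcommand{\thecorx}{\Alph{corx}}
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{conj}[thrm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thrm]{Definition}
\newtheorem{exmple}[thrm]{Example}
\newtheorem{rmk}[thrm]{Remark}
\newtheorem{ques}[thrm]{Question}

\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}

\title{Correlation of closure events via Lorentzian polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\c{C}i\c{c}eksiz and Ravichandran conjectured that connectivity events in a random spanning forest are positively correlated, and that the same holds for closure events in every matroid. We disprove the matroid conjecture: for every cluster weight $0\leq q<1$ and every fugacity, it fails for binary matroids by an arbitrarily large factor. On the other hand, for random independent sets ($q=0$) we prove that the complementary events are positively correlated up to the factor $3/2$, in every matroid and for all weights. This gives the conjecture for forests up to an absolute constant. No such constant exists for matroids when $0<q<1$. The bound follows from a refinement of the $2$-Rayleigh inequality. We also show that Kahn's negative correlation conjecture implies the conjecture for forests.
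\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Lorentzian polynomials \cite{BH}, which are the homogeneous completely log-concave polynomials of \cite{AOV, ALOV}, turn the exchange axiom of a matroid into a statement about the signature of a quadratic form. Among the consequences are Mason's ultra log-concavity conjecture and the fact that two elements of a random independent set are negatively correlated up to the factor $2$, which was first obtained from Hodge theory in \cite{HSW}. They are one of the few general tools for the random-cluster model with cluster weight $q<1$, where the FKG inequality \cite{FKG} is not available.

This paper asks how much of the FKG inequality survives for $q<1$. We consider the simplest increasing events that depend only on the closure of the configuration. We show that they can be negatively correlated, and we use Lorentzian polynomials to bound the failure.

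We first fix the notation; see \cite{Oxley} for matroid terminology. Let $M$ be a matroid on a finite set $E\sqcup\{e,f\}$, with rank function $r$ and closure operator $\cl$. We write $S+e$ for $S\cup\{e\}$ and $w^S=\prod_{g\in S}w_g$.

\begin{defn}
For $q\geq 0$ and $w\in\mathbb{R}_{>0}^E$, let $\PP=\PP_{q,w}$ be the probability measure on the subsets $S\subset E$ given by
\begin{equation}\label{eq measure}
  \PP(S)\propto w^S q^{|S|-r(S)},
\end{equation}
with the convention $0^0=1$. If all the weights equal $\lambda$, we write $\PP_{q,\lambda}$ and call $\lambda$ the fugacity. The \emph{closure events} of $e$ and $f$ are
\begin{equation*}
  C_e=\{S: e\in\cl(S)\},\qquad C_f=\{S: f\in\cl(S)\}.
\end{equation*}
Their complements are denoted by $\overline{C}_e$ and $\overline{C}_f$.
\end{defn}

For $q>0$ this is the random-cluster measure of $M|E$. For $q=0$ it is the law of a weighted random independent set. If $M$ is graphic and $e=uv$, then $C_e$ is the event $\{u\leftrightarrow v\}$ that $u$ and $v$ are connected, and $\PP_{0,w}$ is the arboreal gas.

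\subsection{Motivation}

For $q\geq1$ the FKG inequality shows that $C_e$ and $C_f$ are positively correlated. For $q<1$ the elements themselves tend to repel each other, but the absence of an element that is already spanned does not change the closure. \c{C}i\c{c}eksiz and Ravichandran \cite{CR} proposed that connectivity events remain positively correlated in this regime. They proved this for the arboreal gas at high fugacity, extended the conjecture to matroids \cite[Conjecture 7.1]{CR}, and supported both versions by exact computations. These include the Seymour--Welsh matroid $S_8$, for which negative correlation of elements is known to fail \cite{SW}. For independent sets, and in our notation, the assertion is as follows.

\begin{conj}[\c{C}i\c{c}eksiz--Ravichandran]\label{conj CR}
For every matroid $M$ and every $\lambda>0$, the measure $\PP=\PP_{0,\lambda}$ satisfies
\begin{equation}\label{eq CR}
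  \PP(C_e\cap C_f)\geq \PP(C_e)\,\PP(C_f).
\end{equation}
\end{conj}

Two events have the same covariance as their complements, so \eqref{eq CR} is equivalent to
\begin{equation}\label{eq CR complement}
  \PP(\overline{C}_e\cap \overline{C}_f)\geq \PP(\overline{C}_e)\,\PP(\overline{C}_f).
\end{equation}
The two forms are no longer equivalent once a constant factor is allowed. Our first result disproves the conjecture, together with its analog for each $q<1$, and rules out most of its approximate versions.

\begin{thrmx}\label{thm counter}
Let $0\leq q<1$, $\lambda>0$ and $\varepsilon>0$, and write $\PP=\PP_{q,\lambda}$.
\begin{enumerate}
  \item There is a binary matroid $M$, with $M|E$ graphic, such that
  \begin{equation*}
    \PP(C_e\cap C_f)<\varepsilon\,\PP(C_e)\,\PP(C_f).
  \end{equation*}
  \item If $q>0$, there is also a binary matroid such that
  \begin{equation*}
    \PP(\overline{C}_e\cap \overline{C}_f)<\varepsilon\,\PP(\overline{C}_e)\,\PP(\overline{C}_f).
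  \end{equation*}
\end{enumerate}
\end{thrmx}

For the uniform measure on independent sets, Example \ref{ex 54} gives an explicit counterexample with $54$ elements.

Theorem \ref{thm counter} leaves one approximate statement open, namely \eqref{eq CR complement} for $q=0$. We prove that this one is true.

\subsection{General principle}

Let $q=0$, so that $S$ is a random independent set. Put
\begin{equation}\label{eq abcd}
\begin{gathered}
  a=\PP(\overline{C}_e),\qquad b=\PP(\overline{C}_f),\qquad c=\PP(\overline{C}_e\cap\overline{C}_f),\\
  d=\PP(S+e+f\ \text{is independent}).
\end{gathered}
\end{equation}
Clearly $d\leq c$. Conjecture \ref{conj CR} predicts $c\geq ab$, while negative correlation of the elements $e$ and $f$ means $d\leq ab$.

\begin{thrmx}\label{thm principle}
For every matroid $M$ and every $w\in\mathbb{R}_{>0}^E$, the matrix
\begin{equation}\label{eq matrix}
  \begin{pmatrix}
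    1-a & 0 & b-c\\
    0 & a^2 & ab-d\\
    b-c & ab-d & b^2
  \end{pmatrix}
\end{equation}
is positive semidefinite. In particular, if $0<a<1$, then
\begin{equation}\label{eq principle}
  \frac{(b-c)^2}{1-a}+\frac{(ab-d)^2}{a^2}\leq b^2.
\end{equation}
\end{thrmx}

Without its first term, \eqref{eq principle} is the $2$-Rayleigh inequality $d\leq 2ab$ of \cite{HSW, BH}. That inequality gives no lower bound for $c$, and the first term supplies one.

\subsection{Applications}

The main consequence of Theorem \ref{thm principle} is the following.

\begin{thrmx}\label{thm three halves}
For every matroid $M$ and every $w\in\mathbb{R}_{>0}^E$, the measure $\PP=\PP_{0,w}$ satisfies
\begin{equation*}
  \PP(\overline{C}_e)\,\PP(\overline{C}_f)
  \leq\Big(1+\sqrt{\PP(C_e)\,\PP(\overline{C}_e)}\,\Big)\,\PP(\overline{C}_e\cap\overline{C}_f)
  \leq\frac32\,\PP(\overline{C}_e\cap\overline{C}_f).
\end{equation*}
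\end{thrmx}

For graphs, this is the conjecture of \cite{CR} up to an absolute constant.

\begin{corx}\label{cor forests}
For the arboreal gas on any finite graph with any positive edge weights, and for any vertices $u,v,u',v'$,
\begin{equation*}
  \PP(u\nleftrightarrow v)\,\PP(u'\nleftrightarrow v')\leq\frac32\,\PP(u\nleftrightarrow v,\ u'\nleftrightarrow v').
\end{equation*}
If $u$ and $v$ are joined by an edge of weight $\lambda$, the inequality also holds with $1+(1+\lambda)^{-1/2}$ in place of $3/2$.
\end{corx}

We do not settle the exact conjecture for graphs, but we reduce it to an older one. Call $M$ \emph{$q$-Rayleigh} if the following holds: for all positive weights on the whole ground set, any two distinct elements are negatively correlated (in the weak sense) under the measure \eqref{eq measure} on the subsets of the whole ground set. The weighted form of Kahn's conjecture \cite{Kahn, GW} asserts that graphic matroids are $0$-Rayleigh; see \cite[Conjecture 1.1]{Purbhoo}.

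\begin{thrmx}\label{thm rayleigh}
Let $0\leq q<1$. If $M$ is $q$-Rayleigh, then $\PP_{q,w}$ satisfies \eqref{eq CR} for all $w\in\mathbb{R}_{>0}^E$. In particular, Kahn's conjecture implies Conjecture \ref{conj CR} for graphic matroids.
\end{thrmx}

Together with Theorem \ref{thm counter}, this shows that negative correlation of elements fails for matroids however close $q$ is to $1$.

\begin{corx}\label{cor not rayleigh}
For every $0\leq q<1$ there is a binary matroid that is not $q$-Rayleigh.
\end{corx}

\subsubsection*{Related work}
Most earlier work concerns the correlation of elements. The Rayleigh condition for the Potts model of a matroid was studied by Wagner \cite{Wagner}. For forests, Purbhoo \cite{Purbhoo} recently proved Kahn's conjecture for adjacent edges, and Leake--Li \cite{LL} lowered the factor $2$ to $4/3$ for arbitrary pairs. Tang--Zhang \cite{TZ} gave bounds for the random-cluster model on graphs with $q\leq1$. In the notation \eqref{eq abcd}, estimates of this kind bound $d$ from above, whereas Theorem \ref{thm three halves} bounds $c$ from below. The closest earlier result that we know is the high-fugacity theorem of \cite{CR}.

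Two devices in our proofs are borrowed. Multiplying one generating polynomial by the dual of another, and then differentiating so as to retain the common sets, was used by Anari--Oveis Gharan--Vinzant \cite{AOV} to count common bases. The proof of Theorem \ref{thm rayleigh} is the usual martingale proof of Harris's inequality \cite{Harris}, with the Rayleigh property in place of independence.

\subsection*{Organization}

In Section \ref{sec principle} we recall what we need about Lorentzian polynomials and prove Theorem \ref{thm principle}. Section \ref{sec applications} contains the proofs of Theorems \ref{thm three halves} and \ref{thm rayleigh}. In Section \ref{sec counter} we construct the matroids of Theorem \ref{thm counter} and state some remaining questions.

\section{General principle}\label{sec principle}

\subsection{Lorentzian polynomials}

Write $\delta_1,\dots,\delta_m$ for the unit vectors of $\mathbb{Z}^m$. A finite set $J\subset\mathbb{N}^m$ is \emph{M-convex} if, whenever $\alpha,\beta\in J$ and $\alpha_i>\beta_i$, there is an index $j$ with $\alpha_j<\beta_j$ such that $\alpha-\delta_i+\delta_j$ and $\beta+\delta_i-\delta_j$ both lie in $J$. It follows from the definition that if $J$ is M-convex and $\gamma-J\subset\mathbb{N}^m$, then $\gamma-J$ is M-convex.

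We use the following standard source of M-convex sets; see \cite[Chapter 4]{Murota}.

\begin{lem}\label{lem polymatroid}
Let $\rho$ be a nondecreasing, submodular, integer-valued function on the subsets of $\{1,\dots,m\}$ with $\rho(\emptyset)=0$, and let
\begin{equation*}
  P(\rho)=\Big\{\alpha\in\mathbb{N}^m:\ \sum_{i\in X}\alpha_i\leq\rho(X)\ \text{for all}\ X\Big\}.
\end{equation*}
Then $\{(\alpha,L-|\alpha|):\alpha\in P(\rho)\}$ is M-convex for every integer $L\geq\rho(\{1,\dots,m\})$.
\end{lem}

A homogeneous polynomial of degree $k\geq2$ with nonnegative coefficients is \emph{Lorentzian} if its support is M-convex and the Hessian of each of its partial derivatives of order $k-2$ has at most one positive eigenvalue.

\begin{lem}\label{lem lorentzian}
The following statements hold.
\begin{enumerate}
  \item If $J$ is M-convex, then $\sum_{\alpha\in J}x^\alpha/\alpha!$ is Lorentzian.
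  \item A product of Lorentzian polynomials is Lorentzian.
  \item The Lorentzian property is preserved by setting variables equal to zero, and by derivatives in directions with nonnegative coordinates.
\end{enumerate}
\end{lem}

\begin{proof}
These are Theorem 3.10, Corollary 2.32, and Theorem 2.10 with Corollary 2.11 of \cite{BH}, respectively.
\end{proof}

\subsection{A refinement of the $2$-Rayleigh inequality}

In this subsection $q=0$. Let $\mathcal{I}$ be the family of independent sets of $M$ contained in $E$. We shall pair $M$ with the set
\begin{equation*}
  \mathcal{P}=\big\{(I,j): I\in\mathcal{I},\ j\in\{0,1\}\big\}\cup\big\{(I,2): I\in\mathcal{I},\ e\notin\cl(I)\big\}.
\end{equation*}

\begin{lem}\label{lem P}
For every integer $L\geq|E|+2$, the set
\begin{equation*}
  \big\{(\one_{E\setminus I},\ 2-j,\ L+|I|+j):\ (I,j)\in\mathcal{P}\big\}\subset\mathbb{N}^E\times\mathbb{N}\times\mathbb{N}
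\end{equation*}
is M-convex.
\end{lem}

\begin{proof}
Define $\rho$ on the subsets of $E+e$ by
\begin{equation*}
  \rho(X)=r(X),\qquad \rho(X+e)=r(X+e)+1\qquad (X\subset E).
\end{equation*}
It is the sum of a matroid rank function and a nondecreasing modular function, so Lemma \ref{lem polymatroid} applies to it.

The constraints indexed by $X\subset E$ force a vector of $P(\rho)$ to have the form $(\one_I,j)$ with $I\in\mathcal{I}$. The remaining constraints say that
\begin{equation*}
  j\leq 1+\min_{X\subset E}\big(r(X+e)-|I\cap X|\big).
\end{equation*}
The expression to be minimized is nonnegative, and it is at least $1$ if $I+e$ is independent. Taking $X=I$ shows that the minimum is $0$ if $e\in\cl(I)$, and $1$ otherwise. Hence $P(\rho)=\{(\one_I,j):(I,j)\in\mathcal{P}\}$, and
\begin{equation*}
  J=\{(\one_I,\ j,\ L-|I|-j):(I,j)\in\mathcal{P}\}
\end{equation*}
is M-convex. The set in the statement is $(\one_E,2,2L)-J$.
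\end{proof}

\begin{prop}\label{prop quadratic}
With $a,b,c,d$ as in \eqref{eq abcd}, the Hessian of
\begin{equation*}
  Q(z,t,x_e,x_f)=\frac{z^2}{2}+z\,(t+ax_e+bx_f)+\frac{at^2}{2}+t\,(ax_e+cx_f)+d\,x_ex_f
\end{equation*}
has at most one positive eigenvalue.
\end{prop}

\begin{proof}
Fix $L\geq|E|+2$. Introduce variables $x_g$ for $g\in E\cup\{e,f\}$, variables $y_g$ for $g\in E$, and three more variables $t,z,s$. Set
\begin{align*}
  F(x,t)&=\sum_{T\ \text{independent in}\ M}x^T\,\frac{t^{L-|T|}}{(L-|T|)!},\\
  G(y,z,s)&=\sum_{(I,j)\in\mathcal{P}}y^{E\setminus I}\,\frac{z^{2-j}}{(2-j)!}\,\frac{s^{L+|I|+j}}{(L+|I|+j)!}.
\end{align*}
Both are Lorentzian by Lemma \ref{lem lorentzian}(1): for $F$ we use Lemma \ref{lem polymatroid} with $\rho=r$, and for $G$ we use Lemma \ref{lem P}. Their product has degree $2L+|E|+2$. By Lemma \ref{lem lorentzian}(2) and (3),
\begin{equation*}
  Q_L=\Big[(\partial_t+\partial_s)^{2L}\prod_{g\in E}\big(w_g\partial_{x_g}+\partial_{y_g}\big)\,(FG)\Big]_{s=0,\ x_g=y_g=0\ (g\in E)}
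\end{equation*}
is a Lorentzian quadratic form in $z,t,x_e,x_f$.

We compute $Q_L$. The term of $FG$ indexed by $T$ and $(I,j)$ can contribute only if it contains exactly one of $x_g,y_g$ for each $g\in E$. This means that $T=I\cup U$ with $U\subset\{e,f\}$, and in that case the operators indexed by $E$ produce the factor $w^I$. Moreover,
\begin{multline*}
  \Big[(\partial_t+\partial_s)^{2L}\,\frac{t^{L-|I|-|U|}}{(L-|I|-|U|)!}\,\frac{s^{L+|I|+j}}{(L+|I|+j)!}\Big]_{s=0}\\
  =\binom{2L}{L+|I|+j}\frac{t^{j-|U|}}{(j-|U|)!}
\end{multline*}
if $|U|\leq j$, and the left side vanishes otherwise. Therefore
\begin{equation*}
  Q_L=\sum_{(I,j)\in\mathcal{P}}\ \sum_{U}\binom{2L}{L+|I|+j}\,w^I\,x^U\,\frac{t^{j-|U|}}{(j-|U|)!}\,\frac{z^{2-j}}{(2-j)!},
\end{equation*}
where $U$ runs over the subsets of $\{e,f\}$ such that $|U|\leq j$ and $I\cup U$ is independent.

The index set of this sum does not depend on $L$, and $\binom{2L}{L+k}/\binom{2L}{L}\to1$ as $L\to\infty$ for each fixed $k$. Divide $Q_L$ by $\binom{2L}{L}\sum_{I\in\mathcal{I}}w^I$ and let $L\to\infty$. The contributions to the limit are as follows.
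\begin{itemize}
  \item For $j=0$ all $I\in\mathcal{I}$ occur, and we get $z^2/2$.
  \item For $j=1$ all $I\in\mathcal{I}$ occur, and we get $z(t+ax_e+bx_f)$.
  \item For $j=2$ only the sets with $e\notin\cl(I)$ occur. The choices $U=\emptyset$, $\{e\}$, $\{f\}$, $\{e,f\}$ give $at^2/2$, $atx_e$, $ctx_f$, $dx_ex_f$, respectively.
\end{itemize}
So the limit is $Q$. Having at most one positive eigenvalue is a closed condition on symmetric matrices, and the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm principle}]
In the variables $(z,t,x_e,x_f)$, the Hessian of $Q$ is
\begin{equation*}
  \begin{pmatrix}1&v^{T}\\ v&H\end{pmatrix},\qquad
  v=\begin{pmatrix}1\\a\\b\end{pmatrix},\qquad
  H=\begin{pmatrix}a&a&c\\ a&0&d\\ c&d&0\end{pmatrix}.
\end{equation*}
It is congruent to the block diagonal matrix with blocks $1$ and $H-vv^T$. By Proposition \ref{prop quadratic}, the second block has no positive eigenvalue. Thus $vv^T-H$, which is the matrix \eqref{eq matrix}, is positive semidefinite. If $0<a<1$, dividing its determinant by $(1-a)a^2$ gives \eqref{eq principle}.
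\end{proof}

\section{Applications to closure events}\label{sec applications}

\subsection{Random independent sets and forests}

\begin{proof}[Proof of Theorem \ref{thm three halves}]
Put $\Delta=ab-c$. Since $a(1-a)\leq 1/4$, it is enough to prove that
\begin{equation}\label{eq Delta}
  \Delta\leq\sqrt{a(1-a)}\;c.
\end{equation}
If $a\in\{0,1\}$, then $\Delta=0$. So we may assume that $0<a<1$ and $\Delta>0$.

We have $b-c=(1-a)b+\Delta$, and $ab-d\geq\Delta>0$ because $d\leq c$. Hence \eqref{eq principle} gives
\begin{equation*}
  (1-a)b^2+2b\Delta+\frac{\Delta^2}{1-a}+\frac{\Delta^2}{a^2}\leq b^2.
\end{equation*}
After multiplication by $a$, this becomes
\begin{equation*}
  \Big(\frac{a}{1-a}+\frac1a\Big)\Delta^2\leq a^2b^2-2ab\Delta.
\end{equation*}
Adding $\Delta^2$ to both sides, we obtain
\begin{equation*}
  \frac{\Delta^2}{a(1-a)}\leq(ab-\Delta)^2=c^2,
\end{equation*}
which is \eqref{eq Delta}.
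\end{proof}

\begin{proof}[Proof of Corollary \ref{cor forests}]
Let $E$ be the edge set. Add two new edges $e=uv$ and $f=u'v'$, and apply Theorem \ref{thm three halves} to the resulting graphic matroid. This gives the first assertion.

Suppose that $g\in E$ joins $u$ and $v$ and has weight $\lambda$. The map $S\mapsto S+g$ sends the forests in $\overline{C}_e$ injectively to forests in $C_e$, and multiplies their weights by $\lambda$. Thus $\PP(\overline{C}_e)\leq(1+\lambda)^{-1}$, which gives the second assertion.
\end{proof}

\subsection{Rayleigh matroids}

\begin{proof}[Proof of Theorem \ref{thm rayleigh}]
Write $E=\{g_1,\dots,g_m\}$ and $E_i=\{g_1,\dots,g_i\}$. Fix $i$ and $X\subset E_{i-1}$, and suppose that both of the events
\begin{equation*}
  B_0=\{S\cap E_i=X\},\qquad B_1=\{S\cap E_i=X+g_i\}
\end{equation*}
have positive probability under $\PP=\PP_{q,w}$. We claim that
\begin{equation}\label{eq monotone}
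  \PP(C_e\mid B_1)\geq\PP(C_e\mid B_0).
\end{equation}

To see this, consider the measure \eqref{eq measure} on the subsets of $E\cup\{e,f\}$ with the following weights: $\tau$ on $X$, $1/\tau$ on $(E_{i-1}\setminus X)+f$, $1$ on $e$, and $w$ on the remaining elements. As $\tau\to\infty$, it converges to the measure supported on the sets $S$ and $S+e$, with $S\in B_0\cup B_1$, whose masses are proportional to
\begin{equation*}
  \PP(S)\qquad\text{and}\qquad\PP(S)\big(1-(1-q)\one_{C_e}(S)\big),
\end{equation*}
respectively. By hypothesis $e$ and $g_i$ are negatively correlated for every $\tau$, hence also in the limit. So the odds of $e$ given that $g_i$ is present are at most its odds given that $g_i$ is absent:
\begin{equation*}
  1-(1-q)\,\PP(C_e\mid B_1)\leq 1-(1-q)\,\PP(C_e\mid B_0).
\end{equation*}
Since $q<1$, this proves \eqref{eq monotone}. The same argument applies to $C_f$.

Now let $Y_i=\PP(C_e\mid S\cap E_i)$ and $Y_i'=\PP(C_f\mid S\cap E_i)$. Condition on $S\cap E_{i-1}$. If this determines whether $g_i\in S$, then $Y_i-Y_{i-1}$ and $Y_i'-Y_{i-1}'$ vanish. Otherwise \eqref{eq monotone} shows that both increments are nonnegative when $g_i\in S$, and that both are nonpositive when $g_i\notin S$. By the orthogonality of martingale increments,
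\begin{equation*}
  \Cov(\one_{C_e},\one_{C_f})=\sum_{i=1}^m\mathbb{E}\big[(Y_i-Y_{i-1})(Y_i'-Y_{i-1}')\big]\geq0.\qedhere
\end{equation*}
\end{proof}

Corollary \ref{cor not rayleigh} follows from Theorem \ref{thm rayleigh} and Theorem \ref{thm counter}(1), which we prove next.

\section{Counterexamples}\label{sec counter}

Throughout this section $0\leq q<1$, $\lambda>0$ and $\PP=\PP_{q,\lambda}$. The linear span of a set $S$ of vectors over $\mathbb{F}_2$ is denoted by $\langle S\rangle$.

\subsection{The basic example}

Let $n\geq1$, and let $h,u_1,\dots,u_{2n}$ be a basis of $\mathbb{F}_2^{2n+1}$. Put $v_i=u_i+h$, and let $M_n$ be the binary matroid given by
\begin{equation*}
  E=\{u_1,v_1,\dots,u_{2n},v_{2n}\},\qquad e=\sum_{i=1}^{n}u_i,\qquad f=\sum_{i=n+1}^{2n}u_i.
\end{equation*}
The restriction $M_n|E$ is the cycle matroid of $K_{2,2n}$. We call the pairs $\{u_i,v_i\}$ \emph{legs}. Given $S\subset E$, a leg is empty, single or double according as it contains $0$, $1$ or $2$ elements of $S$.

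An independent set has at most one double leg. The event $C_e$ favors placing it among the first $n$ legs, and $C_f$ favors placing it among the last $n$. This competition is the source of the negative correlation.

For $x>0$ set
\begin{equation*}
  \varphi(x)=\sum_{k=1}^n\binom nk q^{k-1}x^k,
\end{equation*}
so that $\varphi(x)=((1+qx)^n-1)/q$ for $q>0$, and $\varphi(x)=nx$ for $q=0$. Define
\begin{equation*}
  \xi=\varphi\Big(\frac{\lambda^2}{1+2\lambda}\Big),\quad
  \eta=\varphi\Big(\frac{\lambda}{2}\Big),\quad
  \theta=\Big(\frac{2\lambda}{1+2\lambda}\Big)^n,\quad
  Z=1+2\xi+q\xi^2.
\end{equation*}

\begin{lem}\label{lem formulas}
For the matroid $M_n$ we have
\begin{align*}
  \PP(C_e)=\PP(C_f)&=\theta\,\big(\tfrac12+\xi+\eta+q\xi\eta\big)/Z,\\
  \PP(C_e\cap C_f)&=\theta^2\big(\tfrac14+2\eta+q\eta^2\big)/Z,\\
  \PP(e+f\in\langle S\rangle)&=\theta^2\big(\tfrac12+2\eta+q\eta^2\big)/Z.
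\end{align*}
\end{lem}

\begin{proof}
All the quantities are continuous at $q=0$, so we may assume that $q>0$. Write $\alpha=1+2\lambda$ and $\beta=2\lambda$. These are the total weights of the states of a leg that are not double, and of those that are single. For $T\subset\{1,\dots,2n\}$ put $u_T=\sum_{i\in T}u_i$ and $j=|T|$.

Suppose first that $S$ has $k\geq1$ double legs. Then $\langle S\rangle$ is spanned by $h$ and by the vectors $u_i$ of the nonempty legs, and $|S|-r(S)=k-1$. So $u_T\in\langle S\rangle$ if and only if all the legs in $T$ are nonempty. The total weight of the sets of this kind with $u_T\in\langle S\rangle$ is
\begin{equation}\label{eq double}
  \frac{(\beta+q\lambda^2)^j(\alpha+q\lambda^2)^{2n-j}-\beta^j\alpha^{2n-j}}{q}.
\end{equation}
We have $(\alpha+q\lambda^2)^n=\alpha^n(1+q\xi)$ and $(\beta+q\lambda^2)^n=\beta^n(1+q\eta)$. Hence, for $j=0,n,2n$, the expression \eqref{eq double} divided by $\alpha^{2n}$ equals
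\begin{equation*}
  2\xi+q\xi^2,\qquad \theta(\xi+\eta+q\xi\eta),\qquad \theta^2(2\eta+q\eta^2),
\end{equation*}
respectively. On these sets, the events $C_e\cap C_f$ and $\{e+f\in\langle S\rangle\}$ coincide.

Suppose now that $S$ has no double leg. Then $S$ is independent, and these sets have total weight $\alpha^{2n}$. Here $u_T\in\langle S\rangle$ if and only if all the legs in $T$ are single and $S$ contains an even number of the vectors $v_i$ with $i\in T$. For $j\geq1$ this event has weight $\frac12\beta^j\alpha^{2n-j}$. The event $C_e\cap C_f$ imposes two independent parity conditions and has weight $\frac14\beta^{2n}$.

Adding the two cases shows that the partition function is $\alpha^{2n}Z$, and gives the three formulas.
\end{proof}

\begin{exmple}\label{ex 54}
Let $q=0$, $\lambda=1$ and $n=13$, so that $S$ is a uniformly random spanning forest of $K_{2,26}$. Then $\xi=13/3$, $\eta=13/2$ and $Z=29/3$, and
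\begin{equation*}
  \frac{\PP(C_e\cap C_f)}{\PP(C_e)\,\PP(C_f)}=\frac{(53/4)(29/3)}{(34/3)^2}=\frac{4611}{4624}<1.
\end{equation*}
Thus $M_{13}$, which has $54$ elements and rank $27$, violates Conjecture \ref{conj CR}.
\end{exmple}

The event $C_e\cap C_f$ is contained in $\{e+f\in\langle S\rangle\}$. We prove the inequality for this larger event, which will be needed when we pass to the dual matroid.

\begin{prop}\label{prop basic}
For all sufficiently large $n$, the matroid $M_n$ satisfies
\begin{equation*}
  \PP(e+f\in\langle S\rangle)<\PP(C_e)\,\PP(C_f).
\end{equation*}
\end{prop}

\begin{proof}
By Lemma \ref{lem formulas}, the left side minus the right side equals $\theta^2D/Z^2$, where
\begin{align*}
  D&=(1+2\xi+q\xi^2)\big(\tfrac12+2\eta+q\eta^2\big)-\big(\tfrac12+\xi+\eta+q\xi\eta\big)^2\\
   &=\tfrac14+\eta+q\big(\eta^2-\xi\eta+\tfrac12\xi^2\big)-(\eta-\xi)^2.
\end{align*}
If $q=0$, then
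\begin{equation*}
  D=\frac14+\frac{n\lambda}{2}-\frac{n^2\lambda^2}{4(1+2\lambda)^2},
\end{equation*}
which is negative for large $n$. If $q>0$, then $\lambda^2/(1+2\lambda)<\lambda/2$ implies that $\eta\to\infty$ and $\xi/\eta\to0$ as $n\to\infty$. Hence $D/\eta^2\to q-1<0$.
\end{proof}

\subsection{Amplification and duality}

\begin{prop}\label{prop amplified}
For every $\varepsilon>0$ there is a binary matroid $M$, given by vectors over $\mathbb{F}_2$ and with $M|E$ graphic, such that
\begin{equation*}
  \PP(e+f\in\langle S\rangle)<\varepsilon\,\PP(C_e)\,\PP(C_f).
\end{equation*}
\end{prop}

\begin{proof}
Fix $n$ as in Proposition \ref{prop basic}, and let $\kappa<1$ be the ratio of the two sides there. Take the direct sum of $K$ copies of $\mathbb{F}_2^{2n+1}$, with a copy $(E_k,e_k,f_k)$ of $M_n$ in the $k$-th summand. Put
\begin{equation*}
  E=E_1\sqcup\dots\sqcup E_K,\qquad e=e_1+\dots+e_K,\qquad f=f_1+\dots+f_K.
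\end{equation*}
The matroid on $E$ is a direct sum of graphic matroids. The random sets $S\cap E_k$ are therefore mutually independent, and $\langle S\rangle=\bigoplus_k\langle S\cap E_k\rangle$. So each of the three probabilities in the statement is the $K$-th power of the corresponding probability for $M_n$. It remains to choose $K$ with $\kappa^K<\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm counter}]
Part (1) is immediate from Proposition \ref{prop amplified}.

For part (2), let $q>0$. Apply Proposition \ref{prop amplified} with the fugacity $\lambda'=1/(q\lambda)$ and with $q^6\varepsilon$ in place of $\varepsilon$. Call the resulting matroid $M$, its rank function $r$, and its measure $\PP'=\PP_{q,\lambda'}$. We show that the dual matroid $M^*$, which is binary, has the required property at fugacity $\lambda$. Denote its rank function by $r^*$, its measure by $\PP^*$, and its closure events by $C_e^*$ and $C_f^*$.

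For $T\subset E$ put $S=E\setminus T$. The formula for the dual rank function gives
\begin{align*}
  r^*(T)&=|T|-r(M)+r(S+e+f),\\
  r^*(T+e)&=|T|+1-r(M)+r(S+f).
\end{align*}
By the first identity,
\begin{equation*}
  \lambda^{|T|}q^{|T|-r^*(T)}\ \propto\ (\lambda')^{|S|}\,q^{|S|-r(S)}\,q^{-(r(S+e+f)-r(S))}.
\end{equation*}
The last factor lies between $1$ and $q^{-2}$. Consequently,
\begin{equation}\label{eq density}
  q^2\,\PP'(S)\leq\PP^*(T)\leq q^{-2}\,\PP'(S).
\end{equation}

Comparing the two identities shows that $T\notin C_e^*$ if and only if $e\in\langle S+f\rangle$. Similarly, $T\notin C_f^*$ if and only if $f\in\langle S+e\rangle$. In particular, $e\in\langle S\rangle$ implies $T\notin C_e^*$, and likewise for $f$. If $T$ lies in neither $C_e^*$ nor $C_f^*$, then $e$ and $f$ span the same subspace modulo $\langle S\rangle$. Over $\mathbb{F}_2$ this means that $e+f\in\langle S\rangle$. Using \eqref{eq density} three times, we conclude that
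\begin{align*}
  \PP^*\big(\overline{C_e^*}\cap\overline{C_f^*}\big)&\leq q^{-2}\,\PP'(e+f\in\langle S\rangle)\\
  &<q^4\varepsilon\,\PP'(e\in\langle S\rangle)\,\PP'(f\in\langle S\rangle)
  \leq\varepsilon\,\PP^*\big(\overline{C_e^*}\big)\,\PP^*\big(\overline{C_f^*}\big).\qedhere
\end{align*}
\end{proof}

\begin{rmk}
Following \cite{CR}, we have deleted $e$ and $f$ before sampling. The inequality \eqref{eq CR} also fails if they are sampled with weight $\lambda$ like the other elements.

Under $\PP$, let $p_0,p_1,p_2,p_3,p_4$ be the probabilities that, in $M/S$, both $e$ and $f$ are loops, only $e$ is a loop, only $f$ is a loop, they are parallel, and they are independent. Adding $e$ and $f$ to the sample leaves $p_3$ and $p_4$ unchanged, up to normalization, and replaces the other three numbers by
\begin{gather*}
  p_1'=(1+q\lambda)p_1+\lambda p_4,\qquad p_2'=(1+q\lambda)p_2+\lambda p_4,\\
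  p_0'=(1+q\lambda)^2p_0+\lambda(1+q\lambda)(p_1+p_2)+(2\lambda+q\lambda^2)p_3+\lambda^2p_4.
\end{gather*}
The new covariance is a positive multiple of
\begin{equation*}
  p_0'(p_3+p_4)-p_1'p_2'=(1+q\lambda)^2(p_0p_4-p_1p_2)+p_0'p_3.
\end{equation*}
Here $p_0'\leq(1+\lambda)^2$, and $p_0p_4-p_1p_2$ is at most the old covariance. For the matroid of Proposition \ref{prop amplified} we have $p_0+p_3<\varepsilon\,\PP(C_e)\PP(C_f)$. So the new covariance is negative as soon as $(1+\lambda)^2\varepsilon<1-\varepsilon$.
\end{rmk}

The elements $e$ and $f$ of our examples are not edges of the graph $K_{2,2n}$. By Theorem \ref{thm rayleigh}, a graphic counterexample with $q=0$ would disprove Kahn's conjecture. We close with two quantitative questions.

\begin{ques}
What is the best constant in Theorem \ref{thm three halves}? It is at most $3/2$, and Example \ref{ex 54} shows that it is larger than $1$.
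\end{ques}

\begin{ques}
Does Corollary \ref{cor forests} hold, with some constant, for the random-cluster model on graphs with $0<q<1$? By Theorem \ref{thm counter}(2), a proof cannot apply to all binary matroids.
\end{ques}

\end{document}
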